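\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sb}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}

\title[Uniqueness for coated convex polyhedra]{A short proof that one electric
far-field pattern determines a coated convex polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Vashisth and Yang showed that a convex polyhedron with a constant surface
impedance is determined by the far-field pattern of one electromagnetic plane
wave, Herglotz wave or point source wave. We give one short argument for the three
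cases. Instead of continuing the total field into the scatterer, we continue its
image under a scalar differential operator, for which one odd reflection in each
of three faces is enough. On the far-field pattern this operator acts as
multiplication by a nonzero polynomial. A separate argument extends the result to
incident fields that are defined only near the scatterer.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

Fix a wave number $k>0$. In a homogeneous isotropic background, time-harmonic
electric and magnetic fields obey
\begin{equation}\label{maxwell}
\nabla\times E=ikH,\qquad \nabla\times H=-ikE .
\end{equation}
Since $E$ determines $H$, we also call $E$ alone a solution of \eqref{maxwell}.
Let $D\subset\R^3$ be a bounded open convex polyhedron with outward unit normal
$\nu$, and let $\lambda>0$ be a constant. An incident field $E^{in}$, which solves
\eqref{maxwell} near $\overline D$, produces a scattered field $E^{sc}$. The latter
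solves \eqref{maxwell} in $\R^3\setminus\overline D$, and with $E=E^{in}+E^{sc}$
we have
\begin{align}
&T_\nu E:=\nu\times(\nabla\times E)+i\lambda\,\nu\times(\nu\times E)=0
  \quad\text{on }\partial D,\label{bc}\\
&H^{sc}\times x-|x|E^{sc}\to0\quad\text{uniformly as }|x|\to\infty.\label{rad}
\end{align}
We use the usual solution of locally finite energy \cite{CCM}. Thus $E^{sc}$ and
$H^{sc}$ are square integrable on bounded subsets of $\R^3\setminus\overline D$,
and \eqref{bc} is a relation between tangential traces. The electric far-field
pattern $E^\infty$ is defined by
\[
E^{sc}(x)=\frac{e^{ik|x|}}{|x|}\Big(E^\infty(\widehat x)+O(|x|^{-1})\Big),
\qquad \widehat x=x/|x|\in\Sb^2 .
\]
Hu, Vashisth and Yang \cite{HVY} recover $D$ from $E^\infty$ for the following
incident fields.
\begin{enumerate}
\item \textbf{Plane waves:} $E^{in}=p\,e^{ikx\cdot d}$, with $p,d\in\Sb^2$ and
$p\perp d$.
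\item \textbf{Point source waves:} $E^{in}=\nabla\times(\Phi a)$, where
$\Phi(x)=e^{ik|x-y|}/(4\pi|x-y|)$, the vector $a\neq0$ is constant, and
$y\notin\overline D$.
\item \textbf{Herglotz waves:} $E^{in}=\int_{\Sb^2}e^{ikx\cdot d}a(d)\,ds(d)$, with a
nonzero tangential kernel $a\in L^2(\Sb^2)^3$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.1]{HVY}}]\label{main}
Let two convex polyhedra $D_1,D_2$ with the boundary condition \eqref{bc} be
illuminated by the same plane wave, point source wave or Herglotz wave. If
$E_1^\infty=E_2^\infty$ on $\Sb^2$, then $D_1=D_2$.
\end{theorem}

Our purpose is to give a short proof of this theorem. The wording in \cite{HVY}
also admits incident fields that solve \eqref{maxwell} only near the scatterer,
although the proofs there are for the three families above. So that this wider
reading is covered too, we add the following supplement. It takes more work, and
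it plays no part in the proof of Theorem \ref{main}.

\begin{theorem}\label{local}
Theorem \ref{main} holds for every $E^{in}\not\equiv0$ that solves \eqref{maxwell}
in a connected open neighborhood of $\overline{D_1}\cup\overline{D_2}$.
\end{theorem}

Reflection in faces is the standard route to uniqueness for polyhedra. See
\cite{CY,AR} for acoustic waves and \cite{LYZ,Liu,Rondi} for perfect conductors.
Under an impedance condition, the continuation across a plane is given by an
integral formula, found for scalar equations by D\'iaz and Ludford \cite{DL}.
Nonlocal continuation was applied to coated polygons in \cite{HV}. A different,
local approach for Maxwell's equations, whose conclusions depend on the dihedral
angles, is developed in \cite{DLZZ}. In \cite{HVY}, plane waves are handled by a
brief argument that uses their explicit form. For the other two families, the
authors construct an integral extension operator for Maxwell's equations and
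verify by computation that it produces solutions. They then distinguish whether
the face planes of $D_1$ at a vertex meet $\overline{D_2}$. If all of them do,
analyticity is propagated from vertex to vertex.

Our proof of Theorem \ref{main} needs no extension operator, no distinction of
geometric cases and no propagation. The field $T_\nu E$ reflects oddly, and a
scalar operator $L_\nu$ applied to $E$ can be expressed through derivatives of
$T_\nu E$. If $E$ is analytic at a vertex, then $L_\nu E$ extends to the half-space
behind any face at that vertex. Three such half-spaces cover the rest of
$\overline D$. Hence $L_{\nu_1}L_{\nu_2}L_{\nu_3}E^{sc}$ is entire, which forces
$E^\infty=0$.

Several ingredients are borrowed. The reduction to a vertex (see also \cite{FI}),
the two identities in \eqref{two} and the concluding energy argument appear in
\cite{HVY}, and we prove them again. Treating Robin conditions by products of
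first order operators goes back at least to Lewy \cite{Lewy}. The closest use of
that idea known to us is by Diao, Liu and Tao \cite{DLT}. They iterate a
differential form of the D\'iaz--Ludford reflection to determine general acoustic
impedance polyhedra from one plane wave. What we add for Theorem \ref{main} is the
use of \eqref{key} for Maxwell's equations, the covering by three half-spaces, and
the treatment of the source point.

Section \ref{sec:refl} contains the reflection lemma, and Section \ref{sec:uniq}
completes the proof of Theorem \ref{main}. Theorem \ref{local} is proved in
Section \ref{sec:local}.

\section{Reflection Principle in Differential Form}\label{sec:refl}

We use the following classical facts \cite[Chapters 2 and 6]{CK}. Solutions of
\eqref{maxwell} are divergence free, and their components solve the Helmholtz
equation $\Delta u+k^2u=0$. Under \eqref{rad} the components are radiating, that
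is, they satisfy Sommerfeld's condition. A Helmholtz solution in a connected open
set is real analytic, and it vanishes if its Cauchy data vanish on an open piece
of a plane. A radiating solution in a connected exterior domain vanishes if it
extends to a solution in $\R^3$. It also vanishes if its far-field pattern is zero
(Rellich's lemma).

Let $P=P(\nabla)$ be a scalar differential operator with constant coefficients. If
$u$ is radiating, differentiation of Green's representation formula over a large
sphere shows that $Pu$ is radiating and that
\begin{equation}\label{symbol}
(Pu)^\infty(\widehat x)=P(ik\widehat x)\,u^\infty(\widehat x).
\end{equation}
We call $P$ \emph{admissible} if $P(ik\widehat x)\not\equiv0$ on $\Sb^2$. By
analyticity, $P(ik\widehat x)$ is then nonzero on a dense open subset of $\Sb^2$.
Products of admissible operators are therefore admissible.

For a constant unit vector $\nu$, we regard $T_\nu$ as a differential operator on
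$\R^3$ and put
\[
L_\nu=(i\lambda\partial_\nu-k^2)(\partial_\nu+i\lambda).
\]
This operator is admissible, as one sees by taking $\widehat x\perp\nu$.

\begin{lemma}\label{refl}
Let $R$ be the reflection in a plane $\Pi$ with unit normal $\nu$, and let $B$ be
an open ball centered on $\Pi$. Suppose that $E$ solves \eqref{maxwell} in an open
set $G\supset B$, and that $F=T_\nu E$ vanishes on a nonempty relatively open
subset of $B\cap\Pi$. Then $F=-F\circ R$ in $B$, and $L_\nu E$ extends analytically
from $B$ to $RG$.
\end{lemma}

\begin{proof}
By analyticity $F=0$ on $B\cap\Pi$. The Helmholtz solution $F+F\circ R$ has zero
Cauchy data there, so it vanishes in $B$. Expanding the cross products, and then
using $\nabla\cdot E=0$ and $\Delta E=-k^2E$, we find
\begin{equation}\label{two}
F=(\nabla+i\lambda\nu)(\nu\cdot E)-(\partial_\nu+i\lambda)E,\qquad
\nabla\cdot F=(i\lambda\partial_\nu-k^2)(\nu\cdot E).
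\end{equation}
Apply $i\lambda\partial_\nu-k^2$ to the first identity and insert the second. This
gives
\begin{equation}\label{key}
L_\nu E=(\nabla+i\lambda\nu)(\nabla\cdot F)-(i\lambda\partial_\nu-k^2)F=:M_\nu F .
\end{equation}
Hence $-M_\nu(F\circ R)$, which is analytic in $RG$, equals $L_\nu E$ in $B$.
\end{proof}

\section{Uniqueness with Plane, Herglotz and Point Source Waves}\label{sec:uniq}

We first show that no admissible operator removes all singularities of the total
field.

\begin{lemma}\label{noext}
Let $E^{in}\not\equiv0$ solve \eqref{maxwell} in a convex open neighborhood $U$ of
$\overline D$. If $P$ is admissible, then $PE$ does not extend analytically from
$U\setminus\overline D$ to $U$.
\end{lemma}

\begin{proof}
Otherwise $PE^{sc}=PE-PE^{in}$ extends to a radiating Helmholtz solution in $\R^3$,
and so it is zero. By \eqref{symbol} we get $E^\infty=0$, and hence $E^{sc}=0$.
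Thus $E=E^{in}$ solves \eqref{maxwell} in $U$ and satisfies \eqref{bc}. Integration
by parts gives
\[
\int_D\big(|\nabla\times E|^2-k^2|E|^2\big)\,dx
=-i\lambda\int_{\partial D}|\nu\times E|^2\,ds .
\]
The left side is real, so $\nu\times E=0$ on $\partial D$, and then $\nu\times H=0$
by \eqref{bc}. On a face, the normal component of $\nabla\times H=-ikE$ now gives
$\nu\cdot E=0$. So $E=0$ on that face. There $\nu\times(\nabla\times E)=0$ and
$\nabla\cdot E=0$ give $\partial_\nu E=0$ as well. Therefore $E^{in}\equiv0$, a
contradiction.
\end{proof}

\begin{proposition}\label{vertex}
Let $E^{in}$ be a nonzero solution of \eqref{maxwell} in $\R^3$ or a point source
wave, and let $B$ be an open ball centered at a vertex of $D$. Then $E$ does not
extend analytically from $B\setminus\overline D$ to $B$.
\end{proposition}

\begin{proof}
Suppose that it does. The extension, still denoted by $E$, solves \eqref{maxwell}
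in $B$ by analyticity. Put the vertex at $0$. Choose three faces at $0$ with
linearly independent outward normals $\nu_1,\nu_2,\nu_3$, and let $R_j$ be the
reflection in $\nu_j^\perp$. Set $Y=\{y\}$ for a point source and $Y=\emptyset$
otherwise. We may assume that $B\cap Y=\emptyset$. Since $D$ is convex, $E$ solves
\eqref{maxwell} in
\[
G_j=\big(B\cup\{x\cdot\nu_j>0\}\big)\setminus Y,\qquad j=1,2,3 .
\]
Let $P=L_{\nu_1}L_{\nu_2}L_{\nu_3}$. The factors commute, so by Lemma \ref{refl} the
field $PE$ extends analytically from $B$ to each of the six sets $G_j$, $R_jG_j$.
The intersection of any two of these sets contains $B$. It is also connected,
being an open set star-shaped about $0$ with at most two points removed. The six
extensions therefore define one analytic function on the union $\Omega$ of these
sets.

It suffices to show that $\overline D\subset\Omega$. Indeed, $\Omega\setminus Y$
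then contains a convex open neighborhood $U$ of $\overline D$. Our function agrees
with $PE$ on the connected set $U\setminus\overline D$, contrary to
Lemma \ref{noext}.

Suppose that $z\in\overline D\setminus\Omega$. Then $z\neq0$. Since
$z\cdot\nu_j\le0$ and $z\notin R_jG_j$, we have
\begin{equation}\label{alt}
z\cdot\nu_j=0\quad\text{or}\quad R_jz\in Y,\qquad j=1,2,3 .
\end{equation}
The first alternative cannot hold for all three $j$. This finishes the proof when
$Y=\emptyset$.

For a point source, the second alternative makes $y-z\ne0$ parallel to $\nu_j$, so
it holds for exactly one $j$. Say $R_1z=y$ and $z\cdot\nu_2=0$, and put
$F=T_{\nu_1}E$. The identity $F=-F\circ R_1$ persists from $B$ to the connected set
$G_2\cap R_1G_1$. This set contains a small half-ball
$\{|x-z|<\delta,\ x\cdot\nu_2>0\}$, on which $F$ is square integrable because the
energy is finite. So $F$ is square integrable on a half-ball centered at $y$.
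However, $\nabla\times E^{in}=\nabla(a\cdot\nabla\Phi)+k^2\Phi a$ gives
\[
F(y+r\sigma)=\frac{A(\sigma)}{4\pi r^3}+O(r^{-2}),\qquad
A(\sigma)=\nu_1\times\big(3(a\cdot\sigma)\sigma-a\big),
\]
uniformly in $\sigma\in\Sb^2$ as $r\to0$. Hence the even function $A$ vanishes on a
hemisphere, and thus on $\Sb^2$. Taking $\sigma=\nu_1$ gives $\nu_1\times a=0$. Then
$(a\cdot\sigma)\,\nu_1\times\sigma\equiv0$, so $a=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A point outside $\overline{D_1}\cup\overline{D_2}$ lies in two open half-spaces,
one missing $\overline{D_1}$ and the other missing $\overline{D_2}$. Their
intersection is convex and unbounded. So the complement of
$\overline{D_1}\cup\overline{D_2}$ is connected, and $E_1^{sc}=E_2^{sc}$ there by
Rellich's lemma. If $D_1\ne D_2$, then by convexity one of the polyhedra, say
$D_1$, has a vertex outside the closure of the other. In a small ball about this
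vertex, $E_2$ is an analytic extension of $E_1$. This contradicts
Proposition \ref{vertex}.
\end{proof}

\begin{remark}
The proof applies to every nonzero entire incident field, and it does not require
the two scatterers to have the same $\lambda$. Proposition \ref{vertex} is also the
non-extension property on which the imaging scheme of \cite{HVY} rests.
\end{remark}

\section{Incident Fields Defined Only Near the Scatterer}\label{sec:local}

To prove Theorem \ref{local}, it is enough to establish Proposition \ref{vertex}
when $E^{in}\not\equiv0$ solves \eqref{maxwell} in a bounded convex open
neighborhood $U$ of $\overline D$. The last proof of Section \ref{sec:uniq} then
applies unchanged.

Suppose therefore that $E$ extends to a ball $B\subset U$ about the vertex $0$. By
Lemma \ref{noext}, the following assertion yields a contradiction:
\begin{equation}\label{goal}
\text{for some admissible $P$, the germ of $PE$ at $0$ extends analytically to $U$.}
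\end{equation}
Let $\nu_1,\nu_2,\dots$ be the outward normals of all the faces at $0$. Let $R_j$ be
the reflection in $\nu_j^\perp$, and let $W\subset O(3)$ be the group generated by
the $R_j$. By Lemma \ref{refl}, each component of $T_{\nu_j}E$ is odd under $R_j$ in
$B$. We prove \eqref{goal} separately for infinite and for finite $W$.

\subsection{Proof of Theorem \ref{local} when the group is infinite}

Let $\Lambda$ be a closed face of $D$ with plane $\Pi$ and outward normal $\nu$.
Choose $N=\{\dist(x,\Lambda)<\delta\}$ with $\overline N\subset U$, and let $N^+$ be
the open half of $N$ into which $\nu$ points. Denote by $\widetilde F\in L^2(N)^3$
the odd extension of $T_\nu E|_{N^+}$.

\begin{lemma}\label{face}
The field $\widetilde F$ is analytic near the relative interior of $\Lambda$. If
$0\in\Lambda$, it is analytic in $N$.
\end{lemma}

\begin{proof}
Near an interior point of $\Lambda$, mollify $(E,H)$ in the tangential variables.
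This preserves \eqref{maxwell} and \eqref{bc}. The mollified fields are smooth up
to $\Pi$, because \eqref{maxwell} and the divergence conditions express normal
derivatives through tangential ones. Their images under $T_\nu$ thus extend oddly
to Helmholtz solutions. The $L^2$ limit $\widetilde F$ is then a Helmholtz solution
too.

Now let $0\in\Lambda$. On the connected set $(N\cap\Pi)\setminus\Lambda$ the field
$T_\nu E$ is analytic. It is zero near $0$, and hence zero throughout. So
$(\Delta+k^2)\widetilde F=0$ in $N\setminus\Sigma$, where $\Sigma$ is the union of
the edges of $\Lambda$. To remove $\Sigma$ it suffices to test against odd
$\varphi\in C_c^\infty(N)$, and these satisfy $|\varphi|\le c\dist(\cdot,\Sigma)$.
Take cutoffs $\chi_\varepsilon$, equal to $1$ near $\Sigma$ and supported in its
$\varepsilon$-neighborhood $\Sigma_\varepsilon$, with
$|\nabla^l\chi_\varepsilon|\le c\,\varepsilon^{-l}$ for $l\le2$. Since
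$|\Sigma_\varepsilon|=O(\varepsilon^2)$,
\[
\Big|\int\widetilde F\,(\Delta+k^2)\varphi\Big|
=\Big|\int\widetilde F\,(\Delta+k^2)(\chi_\varepsilon\varphi)\Big|
\le c'\varepsilon^{-1}|\Sigma_\varepsilon|^{1/2}
\|\widetilde F\|_{L^2(\Sigma_\varepsilon)}\longrightarrow0 .\qedhere
\]
\end{proof}

Call $z\in\R^3$ \emph{regular} if, for some admissible $P$, the germ of $PE$ at $0$
extends analytically to a convex open neighborhood of the segment $[0,z]$. We may
replace $P$ by any admissible multiple. In particular, given a reflection $R$ with
linear part $R_0$, we may pass to $P(\nabla)P(R_0\nabla)$. This operator preserves
oddness under $R$. Extensions of one germ to convex neighborhoods of $0$ agree on
overlaps. So if a closed ball about $0$ consists of regular points, compactness
gives a single $P$ for which the germ extends to that ball. It therefore suffices
to show that the closed set $S$ of nonregular points is empty. Suppose it is not,
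and let $r=\dist(0,S)>0$.

\smallskip
\emph{Step 1. The set $S$ is invariant under the closure $\overline W$ of $W$.}
Let the germ of $PE$ extend to a convex open set $G\supset[0,z]$, where $P$
preserves oddness under $R_j$. The extension solves \eqref{maxwell}, and
$T_{\nu_j}PE=PT_{\nu_j}E$ is odd near $0$. By Lemma \ref{refl}, the germ of
$L_{\nu_j}PE$ extends to $R_jG$, so $R_jz$ is regular. Thus $S$ is invariant under
$W$ and, being closed, under $\overline W$.

\smallskip
\emph{Step 2. Some $z\in S$ with $|z|=r$ lies on the boundary of the cone
$K=\bigcap_j\{x\cdot\nu_j\le0\}$.}
Fix $x_0\in D$, and let $z$ maximize $z\cdot x_0$ on $S\cap\{|x|=r\}$. From
$R_jz\cdot x_0\le z\cdot x_0$ and $x_0\cdot\nu_j<0$ we get $z\in K$. The identity
component $W_0$ of the infinite compact Lie group $\overline W$ is a nontrivial
normal subgroup consisting of rotations. Suppose that the connected orbit $W_0z$
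misses $\partial K$. Then it lies in the interior of $K$, and so does its centroid
$z_0$. The fixed space of $W_0$ is the line $\R z_0$, so $R_jz_0=\pm z_0$ by
normality. Since $z_0\cdot\nu_j<0$, every $\nu_j$ is parallel to $z_0$, which is
impossible. We may therefore replace $z$ by a point of $W_0z\cap\partial K$.

\smallskip
\emph{Step 3. This point $z$ is regular.}
Let $\Lambda\ni0$ be a face whose plane contains $z$, and use the notation of
Lemma \ref{face}. By \eqref{key}, $M_\nu\widetilde F$ is an analytic extension of
$L_\nu E$ from $N^+$ to $N$. So the points of $\Lambda$ are regular, and
$z\notin\overline D$. The segment $[0,z]$ leaves $\overline D$ at a point
$q\in\Lambda$, with $q\neq0$ because $z\in K$. Hence $q$ lies on a face $\Lambda'$
whose plane strictly separates $0$ from $z$. Let $\nu'$ and $R'$ be the normal and
the reflection of that face. Then $|q|<r$ and $|R'z|<r$.

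Choose an open ball $G$ about $0$, of radius less than $r$, containing $q$ and
$R'z$. Choose an admissible multiple $P$ of $L_\nu$, preserving oddness under $R'$,
such that the germ of $PE$ has an extension $V$ to $G$. On the convex set $G\cap N$,
the field $V$ agrees with the extension obtained from $\widetilde F$. Thus $V=PE$
in $G\cap N^+$. For a small ball $B'$ about $q$, the set $B'\setminus\overline D$
is connected and meets $N^+$, so $V=PE$ there as well. By the first part of
Lemma \ref{face}, applied to $\Lambda'$, the field $T_{\nu'}V$ is odd under $R'$ near
the interior points of $\Lambda'$ in $B'$. It therefore vanishes at these points.

Lemma \ref{refl} now extends $L_{\nu'}V$ from $B'$ to $R'G$. Since $G\cap R'G$ is
convex, the germ of $L_{\nu'}PE$ extends to $G\cup R'G\supset[0,q]\cup[q,z]$. So $z$
is regular. This contradiction proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{local} when the group is finite}

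Here we show that $PE=0$ in $B$ for some admissible $P$, which implies
\eqref{goal}. The reason is that the impedance reflection laws of the faces are
incompatible. For perpendicular walls, obstructions of this kind are known in the
engineering literature \cite{DPP,MNPV}. Suppose that no such $P$ exists.

Choose unit vectors $\tau_j\perp\nu_j$ and put $m_j^\pm=\tau_j\pm i\,\nu_j\times\tau_j$.
Dot products below are bilinear. From $m_j^\pm\times\nu_j=\pm i\,m_j^\pm$ we get
$m_j^\pm\cdot T_{\nu_j}E=\mp\,m_j^\pm\cdot(kH\pm i\lambda E)$. These scalar functions
are odd under $R_j$.

\smallskip
\emph{Step 1. There are polynomial vector fields $e\not\equiv0$ and $h$ on $\Sb^2$
such that}
\begin{equation}\label{poly}
\xi\times e=h,\qquad \xi\times h=-e,\qquad
m_j^\pm\cdot(kh\pm i\lambda e)\ \text{ is odd under }R_j .
\end{equation}
We use the averaging argument familiar from Galois descent. Let $\mathcal A$ be the
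integral domain of complex polynomial functions of $\xi\in\Sb^2$, and let
$\mathcal K$ be its field of fractions. Through $\xi\mapsto\nabla/(ik)$, the
Helmholtz solutions in $B$ form an $\mathcal A$-module $\mathcal H$. The group $W$
acts compatibly on $\mathcal K$ and $\mathcal H$ by $wf=f\circ w^{-1}$.

By assumption, some component $f_0$ of $E$ is annihilated by no nonzero element of
$\mathcal A$. Its image in $\mathcal K\otimes_{\mathcal A}\mathcal H$ is then nonzero,
so there is an $\mathcal A$-linear map $\ell_0:\mathcal H\to\mathcal K$ with
$\ell_0(f_0)\ne0$. For $g\in\mathcal K$, the map
\[
\ell(f)=\sum_{w\in W}w\big(g\,\ell_0(w^{-1}f)\big)
\]
is $\mathcal A$-linear and commutes with $W$. Distinct automorphisms of a field are
linearly independent over that field (Dedekind's lemma), so $\ell(f_0)\ne0$ for
some $g$. Applying $\ell$ to the components of $E$ and $H$ gives rational fields
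satisfying \eqref{poly}. To make them polynomial, multiply by the product of the
$W$-translates of a common denominator.

\smallskip
\emph{Step 2. Passage to the cone $\Gamma=\{\xi\in\C^3\setminus\{0\}:\xi\cdot\xi=0\}$.}
On $\Sb^2$ write $(e,h)=(e_0,h_0)+(e_1,h_1)$, with homogeneous polynomials of degrees
$n$ and $n-1$ respectively, and with $n$ minimal. Then $(e_0,h_0)$ is not divisible
by the irreducible polynomial $\xi\cdot\xi$, so it is not identically zero on
$\Gamma$. Separate the even and odd parts of \eqref{poly} under $\xi\mapsto-\xi$.
Each of the two pairs inherits the oddness conditions, and
\[
\xi\times e_0=(\xi\cdot\xi)h_1,\quad \xi\times h_0=-(\xi\cdot\xi)e_1,\quad
\xi\times e_1=h_0,\quad \xi\times h_1=-e_0 .
\]
Thus $e_0=u\xi$ and $h_0=v\xi$ on $\Gamma$, where $u,v$ are homogeneous of degree
$n-1$ and not both identically zero. Since $m_j^\pm\cdot\xi$ is even under $R_j$,
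both $kv\pm i\lambda u$ are odd. So $u$ and $v$ are odd under every $R_j$.

Fix a sign for which $-ku\pm i\lambda v\not\equiv0$. With this sign, put
$m_j=m_j^\pm$ and
\[
b=\frac{kh_1\pm i\lambda e_1}{-ku\pm i\lambda v}.
\]
This field is homogeneous of degree zero, so it is meromorphic on the conic
$X=\Gamma/\C^*$, which is a Riemann sphere. It satisfies $\xi\times b=\xi$, and
$m_j\cdot b$ is even under $R_j$.

\smallskip
\emph{Step 3. No such field $b$ exists.}
For a local holomorphic lift $\xi$ from $X$ to $\Gamma$ we have
$\xi\times(\xi\times d\xi)=0$. Hence $\xi\times d\xi=\theta\,\xi$ for a scalar
$1$-form $\theta$. Multiplying the lift by a function multiplies $\theta$ by that
function, and replacing $\xi$ by $R_j\xi$ changes the sign of $\theta$. Therefore
\[
\omega_j=\frac{m_j\cdot b}{m_j\cdot\xi}\,\theta
\]
is a meromorphic $1$-form on $X$ with $R_j^*\omega_j=-\omega_j$. Since
$\xi\times(d\xi-\theta b)=0$, the vector $d\xi-\theta b$ is a multiple of $\xi$.
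Taking its dot products with $m_j$ and $m_l$, we obtain
\begin{equation}\label{dlog}
\omega_j-\omega_l=d\log\frac{m_j\cdot\xi}{m_l\cdot\xi}.
\end{equation}
The projective line $m_j\cdot\xi=0$ is tangent to $X$ at $[m_j]$. So the form
\eqref{dlog} has residue $2$ at $[m_j]$, residue $-2$ at $[m_l]$, and no other poles.

For $x\in\R^3$ and $\zeta=[\xi]\in X$ put $t_\zeta(x)=|x\cdot\xi|^2/|\xi|^2$. This is
a quadratic form in $x$ with trace $1$. By \eqref{dlog}, the quadratic form
\[
Q=2\,t_{[m_j]}-\sum_{\zeta\in X}(\Res_\zeta\omega_j)\,t_\zeta
\]
does not depend on $j$. Its trace is $2$, because the residues of $\omega_j$ sum to
zero. If $x\perp\nu_j$, then $t_{R_j\zeta}(x)=t_\zeta(x)$, whereas
$\Res_{R_j\zeta}\omega_j=-\Res_\zeta\omega_j$. The sum then cancels, and
$Q(x)=|x\cdot m_j|^2=|x|^2$. The quadratic form $Q(x)-|x|^2$ thus vanishes on three
distinct planes, and hence identically. So $Q$ has trace $3$, a contradiction.
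This proves \eqref{goal} and completes the proof of Theorem \ref{local}. \qed

\begin{thebibliography}{99}

\bibitem{AR} G. Alessandrini and L. Rondi, Determining a sound-soft polyhedral
scatterer by a single far-field measurement, \emph{Proc. Amer. Math. Soc.}
\textbf{133} (2005), 1685--1691. Corrigendum, arXiv:math/0601406.

\bibitem{CCM} F. Cakoni, D. Colton and P. Monk, The electromagnetic
inverse-scattering problem for partly coated Lipschitz domains, \emph{Proc. Roy.
Soc. Edinburgh Sect. A} \textbf{134} (2004), 661--682.

\bibitem{CY} J. Cheng and M. Yamamoto, Uniqueness in an inverse scattering problem
within non-trapping polygonal obstacles with at most two incoming waves,
\emph{Inverse Problems} \textbf{19} (2003), 1361--1384.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic
Scattering Theory}, 4th ed., Springer, Cham, 2019.

\bibitem{DLT} H. Diao, H. Liu and L. Tao, Geometric rigidity and flexibility in
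inverse obstacle scattering from a single far-field pattern, arXiv:2612.39303 (2026).

\bibitem{DLZZ} H. Diao, H. Liu, L. Zhang and J. Zou, Unique continuation from a
generalized impedance edge-corner for Maxwell's system and applications to inverse
problems, \emph{Inverse Problems} \textbf{37} (2021), 035004.

\bibitem{DL} J. B. D\'iaz and G. S. S. Ludford, Reflection principles for linear
elliptic second order partial differential equations with constant coefficients,
\emph{Ann. Mat. Pura Appl.} \textbf{39} (1955), 87--95.

\bibitem{DPP} R. B. Dybdal, L. Peters and W. H. Peake, Rectangular waveguides with
impedance walls, \emph{IEEE Trans. Microwave Theory Tech.} \textbf{19} (1971), 2--9.

\bibitem{FI} A. Friedman and V. Isakov, On the uniqueness in the inverse
conductivity problem with one measurement, \emph{Indiana Univ. Math. J.}
\textbf{38} (1989), 563--579.

\bibitem{HV} G.-H. Hu and M. Vashisth, Uniqueness to inverse acoustic scattering
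from coated polygonal obstacles with a single incoming wave, arXiv:2005.04676 (2020).

\bibitem{HVY} G.-H. Hu, M. Vashisth and J. Yang, Inverse time-harmonic
electromagnetic scattering from coated polyhedral scatterers with a single
far-field pattern, arXiv:2004.04392 (2020).

\bibitem{Lewy} H. Lewy, Water waves on sloping beaches, \emph{Bull. Amer. Math.
Soc.} \textbf{52} (1946), 737--775.

\bibitem{Liu} H. Liu, A global uniqueness for formally determined inverse
electromagnetic obstacle scattering, \emph{Inverse Problems} \textbf{24} (2008),
035018.

\bibitem{LYZ} H. Liu, M. Yamamoto and J. Zou, Reflection principle for the Maxwell
equations and its application to inverse electromagnetic scattering,
\emph{Inverse Problems} \textbf{23} (2007), 2357--2366.

\bibitem{MNPV} G. Manara, P. Nepa, G. Pelosi and A. Vallecchi, An approximate
solution for skew incidence diffraction by an interior right-angled anisotropic
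impedance wedge, \emph{Progress in Electromagnetics Research} \textbf{45} (2004),
45--75.

\bibitem{Rondi} L. Rondi, On unique determination of polyhedral sets,
arXiv:2310.05581 (2023).

\end{thebibliography}

\end{document}
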